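\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

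\begin{document}
\title[Discreteness and cone finiteness]{Discreteness and cone finiteness of triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broomhead, Pauksztello and Ploog conjectured that discreteness of a triangulated category with respect to a bounded $t$-structure does not depend on the $t$-structure, and that it is equivalent to cone finiteness. We disprove both statements with an increasing union of derived categories of tubes. This category has a length heart with countably many simple objects. We then prove both statements for every Hom-finite Krull--Schmidt triangulated category over an algebraically closed field which has a length heart with finitely many simple objects. No enhancement, silting object or projective object is needed. The main step is to show that a length category with finitely many objects of each length has finitely many bricks.
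\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Vossieck \cite{V} called the derived category of a finite-dimensional algebra discrete if only finitely many of its indecomposable objects have a given cohomology dimension vector, and he classified the algebras with this property. A graded version of the classification was recently obtained in \cite{FX}. Broomhead, Pauksztello and Ploog \cite{BPP} extended the notion to a Hom-finite Krull--Schmidt triangulated category $\D$ in several ways. One of them, \emph{$\H$-discreteness}, repeats Vossieck's definition with the heart $\H$ of a bounded $t$-structure in place of the module category. Another, \emph{cone finiteness}, involves no $t$-structure: it asks that the morphisms between two fixed objects have only finitely many cones. They conjectured the following \cite[Section 2]{BPP}.
\begin{itemize}
\item[(C1)] If $\D$ is $\H$-discrete for one bounded heart $\H$, then it is $\H'$-discrete for every bounded heart $\H'$.
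\item[(C2)] For every bounded heart $\H$, the category $\D$ is $\H$-discrete if and only if it is cone finite.
\end{itemize}
Statement (C1) was proved for derived-discrete algebras in \cite[Proposition 3.2]{BPP}. Adachi, Mizuno and Yang \cite[Theorem 7.9]{AMY} proved it when $\H$ is algebraic (that is, a length category with finitely many simple objects) and $\D$ is the second member of an ST-pair. The latter hypothesis supplies silting objects, and hence hearts which are module categories of finite-dimensional algebras.

\smallskip
Our first result is that both statements are false.

\begin{theorem}[Theorem \ref{thm:example}]\label{intro:1}
Over any field there is a Hom-finite hereditary abelian category $\cT$ such that $\D=\Db(\cT)$ has the following properties.
\begin{itemize}
\item[(a)] $\D$ is cone finite.
\item[(b)] $\D$ is $\H$-discrete for a bounded heart $\H$ which is a length category with countably many simple objects.
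\item[(c)] $\cT$ has infinitely many pairwise non-isomorphic indecomposable objects with the same class in $K_0(\cT)$. In particular, $\D$ is not $\cT$-discrete.
\end{itemize}
\end{theorem}

The category $\cT$ is a tube of infinite rank, of the same kind as the big tubes of van Roosmalen \cite{vR}. Our second result shows that the number of simple objects in (b) cannot be made finite. From now on the base field is algebraically closed.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:2}
Let $\D$ be a Hom-finite Krull--Schmidt triangulated category with an algebraic heart $\H$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\D$ is cone finite.
\item[(ii)] $\D$ is $\H$-discrete.
\item[(iii)] $\D$ is $\H'$-discrete for every bounded heart $\H'$.
\end{itemize}
If they hold, then every bounded heart of $\D$ is algebraic and has finitely many bricks.
\end{theorem}

This removes the ST-pair from \cite[Theorem 7.9]{AMY}. There the hearts turn out to have finitely many indecomposable objects. In our setting they may have infinitely many, and no non-zero projective object, as happens for a tube of finite rank. The following result takes the place of representation-finiteness.

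\begin{theorem}[Theorem \ref{thm:bricks}]\label{intro:3}
Let $\cA$ be a length category with finite-dimensional $\Hom$ and $\Ext^1$ spaces which has finitely many isomorphism classes of objects of each length. Then $\cA$ has finitely many isomorphism classes of bricks.
\end{theorem}

To pass from Theorem \ref{intro:3} to Theorem \ref{intro:2} we approach an arbitrary bounded $t$-structure by simple tilts. This technique comes from \cite{W} and \cite[Proposition 7.8]{AMY}.

One can also define discreteness by counting all objects instead of the indecomposable ones. Theorem \ref{intro:1} remains true for this stronger notion, and for it (C1) holds whenever $\D$ has a classical generator or $K_0(\D)$ is finitely generated (Corollary \ref{cor:strong}). We do not decide whether a cone finite category with a classical generator and a bounded $t$-structure must have an algebraic heart.

\subsection*{Notation and convention}
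We fix an algebraically closed field $K$; in Section \ref{s:example} any field will do. Categories are $K$-linear and essentially small, subcategories are full and closed under isomorphisms, and objects are counted up to isomorphism. Modules are right modules. A \emph{brick} is an object whose endomorphism algebra is a division algebra.

The letter $\D$ denotes a Hom-finite Krull--Schmidt triangulated category with shift functor $[1]$. For classes $\mathcal X,\mathcal Y$ of objects, $\mathcal X*\mathcal Y$ consists of the objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative. We write $\Filt(\mathcal X)$ for the smallest extension-closed subcategory containing $\mathcal X$ and $0$.

\section{Preliminaries}

In this section we construct $t$-structures from their simple objects, and we compare the finiteness conditions for a length heart.

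\subsection{Bounded $t$-structures}
We refer to \cite{BBD} for $t$-structures. A $t$-structure $(\D^{\le0},\D^{\ge0})$ is determined by its \emph{aisle} $\D^{\le 0}$. A \emph{bounded heart} is the heart of a bounded $t$-structure. A bounded heart, its $t$-structure and its aisle are called \emph{algebraic} if the heart is a length category with finitely many simple objects.

A set $\cS$ of objects of $\D$, possibly infinite, is a \emph{simple-minded collection} if
\begin{itemize}
\item[(S1)] $\Hom(S,S'[m])=0$ for all $S,S'\in\cS$ and $m<0$,
\item[(S2)] the members of $\cS$ are bricks and $\Hom(S,S')=0$ for $S\ne S'$,
\item[(S3)] $\D=\Filt\{S[a]\mid S\in\cS,\ a\in\ZZ\}$.
\end{itemize}
The next lemma is well known, see for example \cite{AN,KY}. We include the proof because we need it for infinite collections.

\begin{lemma}\label{lem:smc}
Let $\cS$ be a simple-minded collection. Then
\[
\D^{\le0}=\Filt\{S[a]\mid S\in\cS,\ a\ge0\},\qquad
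\D^{\ge0}=\Filt\{S[a]\mid S\in\cS,\ a\le0\}
\]
is a bounded $t$-structure. Its heart is the length category $\Filt(\cS)$, whose simple objects are the members of $\cS$.
\end{lemma}
\begin{proof}
Let $a<b$ and $S,S'\in\cS$. Every morphism $S'[b]\to S[a+1]$ is zero or invertible, so an object of $S[a]*S'[b]$ is either $S[a]\oplus S'[b]$ or zero. By (S3) and induction, each object of $\D$ therefore lies in $S_1[a_1]*\cdots*S_r[a_r]$ for some $r\ge0$, $S_i\in\cS$ and $a_1\ge\cdots\ge a_r$. Thus
\[
\D=\D^{\le-1}*\Filt(\cS)*\D^{\ge1}.
\]
By (S1) we have $\Hom(\D^{\le0},\D^{\ge1})=0$. It follows that the pair is a bounded $t$-structure with heart $\Filt(\cS)$. In the heart, a non-zero subobject of $S\in\cS$ contains some $S'\in\cS$, and the inclusion $S'\to S$ is invertible by (S2). Hence $S$ is simple.
\end{proof}

\subsection{Discreteness}
Let $\H$ be a bounded heart with cohomology functors $H^i\colon\D\to\H$. For $X\in\D$ define $v_X\colon\ZZ\to K_0(\H)$ by $v_X(i)=[H^i(X)]$. Parts (a) and (c) of the following definition are taken from \cite{BPP}.

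\begin{definition}
\begin{itemize}
\item[(a)] $\D$ is \emph{$\H$-discrete} if for each $v\colon\ZZ\to K_0(\H)$ there are finitely many indecomposable objects $X$ with $v_X=v$.
\item[(b)] $\D$ is \emph{strongly $\H$-discrete} if for each $v$ there are finitely many objects $X$ with $v_X=v$.
\item[(c)] $\D$ is \emph{cone finite} if for all $X,Y\in\D$ finitely many objects occur as cones of morphisms $X\to Y$.
\end{itemize}
\end{definition}

For length hearts these conditions agree; compare \cite[Theorem 2.5]{BPP}.

\begin{lemma}\label{lem:length}
Let $\H$ be a bounded heart which is a length category. Then $\D$ is $\H$-discrete if and only if it is strongly $\H$-discrete if and only if it is cone finite.
\end{lemma}
\begin{proof}
The group $K_0(\H)$ is free on the simple objects. Order the functions $\ZZ\to K_0(\H)$ coefficientwise. For each $X$ there are finitely many $w$ with $0\le w\le v_X$, and $v_X=0$ only for $X=0$.

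Suppose that $\D$ is $\H$-discrete. The indecomposable summands $Y$ of an object $X$ satisfy $v_Y\le v_X$, and their number is at most the sum of the coefficients of $v_X$. So $\D$ is strongly $\H$-discrete.

A cone $Z$ of a morphism $X\to Y$ satisfies $v_Z\le v_Y+v_{X[1]}$. So strong $\H$-discreteness implies cone finiteness.

Finally, an object $X$ is an iterated extension of a finite list of shifted simple objects, and $v_X$ determines this list up to order. If $\D$ is cone finite, then by induction each ordered list has finitely many iterated extensions. So $\D$ is $\H$-discrete.
\end{proof}

\begin{lemma}\label{lem:strong}
If $\D$ is strongly $\H$-discrete, then $\H$ is a length category.
\end{lemma}
\begin{proof}
Let $X\in\H$. For each subobject $U$ of $X$, the object $U\oplus X/U$ has the same class as $X$. By the Krull--Schmidt property, the subobjects of $X$ fall into finitely many isomorphism classes. An injective endomorphism in $\H$ is invertible, because endomorphism algebras are finite-dimensional. Hence the terms of a strict chain of subobjects of $X$ are pairwise non-isomorphic, and $X$ has finite length.
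\end{proof}

\section{A counterexample}\label{s:example}

In this section we prove Theorem \ref{intro:1}.

\subsection{A tube of infinite rank}
For $n\ge0$ let $\cT_n$ be the category of finite-dimensional nilpotent representations of the oriented cycle with $n+1$ vertices. It is a hereditary length category. Its indecomposable objects are uniserial, and each is determined by its socle and its length. We name the simple objects
\[
E_1,\ \ldots,\ E_n,\ F_n
\]
in such a way that there is a uniserial object $L$ with these composition factors, listed from the socle $E_1$ to the top $F_n$. For $n=0$ we have $L=F_0$.

Replace the vertex of $F_n$ by two vertices joined by an arrow, and represent this arrow by the identity. This gives an exact fully faithful functor $\cT_n\to\cT_{n+1}$. It sends $L$ and $E_1,\ldots,E_n$ to the objects with the same names, and it sends $F_n$ to the uniserial object with socle $E_{n+1}$ and top $F_{n+1}$ of length two. Its essential image consists of the representations in which the new arrow is invertible, so it is closed under extensions. As both categories are hereditary, the induced functor $\Db(\cT_n)\to\Db(\cT_{n+1})$ is fully faithful.

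Let $\cT=\bigcup_n\cT_n$ be the direct limit along these functors. It is a hereditary abelian category. Any finite diagram of bounded complexes over $\cT$ is defined over some $\cT_n$. Hence
\[
\D:=\Db(\cT)=\bigcup\nolimits_{n\ge0}\Db(\cT_n),
\]
and $\D$ is Hom-finite and Krull--Schmidt.

\subsection{Two hearts}

\begin{lemma}\label{lem:collection}
The set $\cS=\{L\}\cup\{E_i[1]\mid i\ge1\}$ is a simple-minded collection in $\D$.
\end{lemma}
\begin{proof}
We compute in $\cT_n$ for large $n$. The $E_i$ are pairwise non-isomorphic simple objects. The object $L$ is a brick, since it is indecomposable and its composition factors are distinct. For $m\le0$ we have
\[
\Hom(E_i[1],L[m])=\Ext^{m-1}(E_i,L)=0.
\]
To verify (S1) and (S2) it remains to show that $\Hom(L,E_i)$ and $\Ext^1(L,E_i)$ vanish. The first space is zero because $L$ has top $F_n$. The dimension vector of $L$ is $(1,\ldots,1)$, and each vertex of the cycle has one incoming and one outgoing arrow. So the Euler form gives
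\[
\dim\Hom(L,E_i)-\dim\Ext^1(L,E_i)=1-1=0,
\]
and the second space is zero too.

The triangulated subcategory generated by $\cS$ contains $E_1,\ldots,E_n$ and $L$. Hence it contains $F_n$, and so all of $\Db(\cT_n)$. This proves (S3).
\end{proof}

By Lemma \ref{lem:smc}, $\H:=\Filt(\cS)$ is a bounded heart of $\D$, and it is a length category with countably many simple objects.

\begin{theorem}\label{thm:example}
\begin{itemize}
\item[(a)] $\D$ is cone finite.
\item[(b)] $\D$ is strongly $\H$-discrete, and in particular $\H$-discrete.
\item[(c)] $\cT$ contains infinitely many indecomposable objects of class $[L]$. In particular, $\D$ is not $\cT$-discrete.
\end{itemize}
Consequently {\rm (C1)} and {\rm (C2)} are false.
\end{theorem}
\begin{proof}
(a) Let $X,Y\in\D$ and choose $n$ with $X,Y\in\Db(\cT_n)$. The cones of all morphisms $X\to Y$ lie in $\Db(\cT_n)$. Their cohomology is concentrated in a fixed finite set of degrees and has bounded length in $\cT_n$. Since $\cT_n$ is hereditary, a complex is determined by its cohomology. Since $\cT_n$ has finitely many objects of each length, there are finitely many cones.

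(b) This follows from (a) and Lemma \ref{lem:length}.

(c) The category $\cT_n$ has $n+1$ pairwise non-isomorphic uniserial objects of length $n+1$, one for each socle. Each has every simple object of $\cT_n$ as a composition factor exactly once, so each has class $[L]$. They remain indecomposable and pairwise non-isomorphic in $\cT$. As $n$ is arbitrary, the claim follows.
\end{proof}

\section{Bricks in discrete length categories}\label{s:bricks}

The aim of this section is to prove the following theorem.

\begin{theorem}\label{thm:bricks}
Let $\cA$ be a length category with finite-dimensional $\Hom$ and $\Ext^1$ spaces. If $\cA$ has finitely many objects of each length, then it has finitely many bricks.
\end{theorem}

We describe $\cA$ by a complete algebra and construct a central element of finite codimension in it. That central radical elements can be ignored when counting bricks is a familiar point in $\tau$-tilting theory; compare \cite{EJR}.

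\subsection{The complete algebra}
By hypothesis $\cA$ has finitely many simple objects. By Gabriel's theorem \cite{G}, it is equivalent to the category of finite-dimensional modules over $A=\widehat{KQ}/I$. Here $Q$ is a finite quiver and $I$ is a closed ideal of the completed path algebra. Let $e_i$ be the idempotents of the vertices, let $J$ be the radical of $A$, and put $A_m=A/J^m$. Then $A=\varprojlim A_m$.

We use three classical results on finite-dimensional $K$-algebras.
\begin{itemize}
\item[(R1)] An algebra with finitely many modules of each dimension is representation-finite. This is the second Brauer--Thrall theorem \cite{Ba,Bo}.
\item[(R2)] Let $\Lambda$ be representation-finite and let $e,f$ be primitive idempotents. Then $e\Lambda e$ is a factor algebra of $K[[x]]$, and $e\Lambda f$ is cyclic as a left $e\Lambda e$-module or as a right $f\Lambda f$-module. This is due to Jans and Kupisch; see \cite[Section 1]{BGRS}.
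\item[(R3)] For $N\ge6$ there are infinitely many indecomposable pairs $(V,U)$, where $V$ is a finite-dimensional $K[x]/(x^N)$-module and $U$ is a submodule \cite{RS}.
\end{itemize}

By (R1) each $A_m$ is representation-finite. Hence so is every factor algebra of $eA_me$, for any idempotent $e$. Put $O_i=e_iAe_i$.

\begin{lemma}\label{lem:cyclic}
Each $O_i$ is isomorphic to $K[[x]]$ or to some $K[x]/(x^r)$. Each $e_iAe_j$ is cyclic as a left $O_i$-module or as a right $O_j$-module.
\end{lemma}
\begin{proof}
Apply (R2) to the algebras $A_m$. Along a surjection between non-zero cyclic modules over a local ring, every lift of a generator is a generator. So the generators of the radicals of the $e_iA_me_i$ can be chosen compatibly, and the first assertion follows by passing to the limit. One of the two alternatives in (R2) holds for $e_iA_me_j$ for infinitely many $m$, and hence for all $m$. Again we choose compatible generators and pass to the limit.
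\end{proof}

\subsection{Infinite-dimensional bimodules}

\begin{proposition}\label{prop:corner}
Let $i\ne j$ and suppose that $e_iAe_j$ is infinite-dimensional. Put $e=e_i+e_j$ and $O=K[[x]]$. Then there is an isomorphism
\[
eAe\simeq\mat{O}{O}{xO}{O}
\]
which takes $e_i$ and $e_j$ to the diagonal idempotents.
\end{proposition}
\begin{proof}
The conclusion is invariant under passing to the opposite algebra and under interchanging $i$ and $j$. By Lemma \ref{lem:cyclic} we may thus assume that $O_i=O$ and that $e_iAe_j=O\alpha$ is free of rank one. Define an algebra homomorphism $\varphi\colon O_j\to O$ by $\alpha y=\varphi(y)\alpha$. A direct check shows that
\[
\rho\colon eAe\longrightarrow M_2(O),\qquad
\mat{a}{a'\alpha}{\beta}{y}\longmapsto\mat{a}{a'}{\alpha\beta}{\varphi(y)}
\]
is an algebra homomorphism. Its image is
\[
\Gamma=\mat{O}{O}{\mathfrak a}{R},
\]
where $\mathfrak a=\alpha Ae_i$ is an ideal of $O$ contained in $xO$, and $R=\varphi(O_j)$ is a local subalgebra of $O$ containing $\mathfrak a$.

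Let $\Gamma_N$ be the image of $\Gamma$ in $M_2(O/x^NO)$. For large $m$ we have $e_iJ^me_i\subseteq x^NO$ and $e_iJ^me_j\subseteq x^NO\alpha$, and hence $\rho(eJ^me)\subseteq x^NM_2(O)$. So $\Gamma_N$ is a factor algebra of $eA_me$. Therefore
\begin{equation}\label{eq:finite}
\Gamma_N\text{ is representation-finite for every }N.
\end{equation}

\smallskip
\emph{Step 1: $\mathfrak a\ne0$.} Suppose that $\mathfrak a=0$. Then a $\Gamma$-module consists of an $O$-module $V$, an $R$-module $W$ and an $R$-linear map $V\to W$. Sending a pair $(V,U)$ as in (R3) to the projection $V\to V/U$ defines a fully faithful functor to $\Gamma_N$-modules. For $N\ge6$ this contradicts \eqref{eq:finite}.

\smallskip
\emph{Step 2: $\mathfrak a=xO$.} Suppose that $\mathfrak a=x^cO$ with $c\ge2$. For $\lambda\in K\setminus\{0,1\}$ put
\[
f_\lambda=\mat{x^c}{x^{c-1}}{\lambda x^{c+1}}{x^c}\in\operatorname{rad}\Gamma,
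\qquad M_\lambda=\Gamma/f_\lambda\Gamma .
\]
Since $\det f_\lambda=(1-\lambda)x^{2c}$, we have $f_\lambda^{-1}\in x^{-c-1}M_2(O)$. As $x^cM_2(O)\subseteq\Gamma$, it follows that $x^{2c+1}M_2(O)\subseteq f_\lambda\Gamma$. So the $M_\lambda$ are cyclic $\Gamma_{2c+1}$-modules, and their dimensions are bounded. We show that they are pairwise non-isomorphic, which contradicts \eqref{eq:finite}.

Left multiplication by $f_\lambda$ is a minimal projective presentation of $M_\lambda$ over the semiperfect ring $\Gamma$. Hence $M_\lambda\simeq M_\mu$ implies that $f_\mu=gf_\lambda h$ for some units $g,h$ of $\Gamma$. Consider any matrix $f=(f_{rs})$ whose entries have the $x$-adic valuations
\[
\mat{c}{c-1}{c+1}{c}.
\]
The diagonal entries of $g$ and $h$ are units of $O$, and $g_{21},h_{21}\in x^cO$. The contributions of the off-diagonal entries of $g$ to $gf$, and those of $h$ to $fh$, have valuations at least
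\[
\mat{c+1}{c}{2c}{2c-1}\qquad\text{and}\qquad\mat{2c-1}{c}{2c}{c+1},
\]
respectively. Since $c\ge2$, these exceed the valuations of the corresponding entries of $f$. So $gfh$ has the same valuations as $f$, and the leading coefficient of its $(r,s)$-entry is that of $f_{rs}$ multiplied by $g_{rr}(0)h_{ss}(0)$. The value at $x=0$ of
\[
\frac{f_{12}f_{21}}{f_{11}f_{22}}
\]
is therefore the same for $f$ and for $gfh$. For $f_\lambda$ this value is $\lambda$. Hence $\lambda=\mu$.

\smallskip
\emph{Step 3: $\rho$ is injective.} By Step 2 we have $R=O$, so $\varphi$ is surjective. By Lemma \ref{lem:cyclic} it is bijective. Now $\beta\mapsto\alpha\beta$ is a surjective homomorphism of $O$-bimodules $e_jAe_i\to xO$. Its source is cyclic on one side by Lemma \ref{lem:cyclic}, so it is bijective too. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bricks}}
Write $i\sim j$ if $e_iAe_j$ is infinite-dimensional. By Lemma \ref{lem:cyclic} and Proposition \ref{prop:corner}, if $i\sim j$ then the following hold.
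\begin{itemize}
\item[(1)] We have $j\sim i$ and $O_i\simeq K[[x]]\simeq O_j$.
\item[(2)] The bimodule $e_iAe_j$ is free of rank one on each side, with a common generator $\alpha_{ij}$, and $\alpha_{ji}\alpha_{ij}\ne0$.
\item[(3)] There is an isomorphism $\varphi_{ij}\colon O_j\to O_i$ such that $\gamma y=\varphi_{ij}(y)\gamma$ for all $\gamma\in e_iAe_j$ and $y\in O_j$.
\end{itemize}
Suppose that $i\sim j$ and $j\sim l$. By (2), left multiplication by $\alpha_{ji}\alpha_{ij}$ is injective on $e_jAe_l$. Hence
\begin{equation}\label{eq:inj}
e_jAe_l\longrightarrow e_iAe_l,\quad\gamma\longmapsto\alpha_{ij}\gamma,\quad\text{is injective.}
\end{equation}
In particular $i\sim l$. So $\sim$ is an equivalence relation on the set of vertices $i$ for which $O_i$ is infinite-dimensional.

Let $C$ be an equivalence class. Fix $i\in C$ and a generator $x_i$ of the radical of $O_i$, and put $x_j=\varphi_{ij}^{-1}(x_i)$ for $j\in C$. For $j,l\in C$ and $\gamma\in e_jAe_l$, property (3) gives
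\[
\alpha_{ij}(x_j\gamma-\gamma x_l)=x_i\alpha_{ij}\gamma-x_i\alpha_{ij}\gamma=0.
\]
So $x_j\gamma=\gamma x_l$ by \eqref{eq:inj}. If $j\in C$ and $l\notin C$, then $e_jAe_l$ and $e_lAe_j$ are finite-dimensional, so they are annihilated by a power of $x_j$. Consequently, for large $N$ the element
\[
z=\sum_C\sum_{j\in C}x_j^N\in J
\]
is central in $A$. By (2), the algebra $A/zA$ is finite-dimensional. It is therefore a factor algebra of some $A_m$, and so it is representation-finite.

The element $z$ acts on each finite-dimensional $A$-module as a nilpotent endomorphism, so it annihilates every brick. Thus all bricks are indecomposable $A/zA$-modules, and there are finitely many of them.\qed

\section{Categories with an algebraic heart}\label{s:main}

In this section we prove Theorem \ref{intro:2} and give two consequences.

\subsection{Simple tilts}
A simple tilt of an algebraic heart need not be algebraic in general. Finiteness of the set of bricks rules this out.

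\begin{lemma}\label{lem:tilt}
Let $\U$ be an algebraic aisle whose heart $\H$ has finitely many bricks, and let $S$ be a simple object of $\H$. Then
\[
\mu_S\U:=\{X\in\U\mid\Hom(X,S)=0\}
\]
is an algebraic aisle.
\end{lemma}
\begin{proof}
Let $T\not\simeq S$ be a simple object of $\H$ and put $X^0=T$. As long as $\Ext^1(X^m,S)\ne0$, choose a non-split exact sequence
\[
0\to S\to X^{m+1}\to X^m\to0 .
\]
By induction $\Hom(X^m,S)=0$. So $X^m$ has simple top $T$, and its other composition factors are isomorphic to $S$. It follows that $X^m$ is a brick. The lengths of the $X^m$ increase, so the process stops at a brick $X_T$ with
\[
\Hom(X_T,S)=0=\Ext^1(X_T,S).
\]
For $T\not\simeq T'$ we have $\Hom(X_T,X_{T'})=0$, since $T$ is not a composition factor of $X_{T'}$. Thus $S[1]$ and the objects $X_T$ satisfy (S1) and (S2). They satisfy (S3) because $T\in X_T*\Filt(S[1])$. By Lemma \ref{lem:smc} they are the simple objects of an algebraic $t$-structure $(\D_S^{\le0},\D_S^{\ge0})$.

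The generators of $\D_S^{\le0}$ lie in $\mu_S\U$, which is extension-closed, so $\D_S^{\le0}\subseteq\mu_S\U$. On the other hand, $\D_S^{\ge1}$ is generated under extensions by $S$ and by negative shifts of objects of $\H$. So $\Hom(\mu_S\U,\D_S^{\ge1})=0$, which gives the opposite inclusion.
\end{proof}

The next proposition shortens the distance to a given aisle. It is a variant of \cite[Proposition 7.8]{AMY} which does not use silting objects.

\begin{proposition}\label{prop:step}
Assume that every algebraic heart of $\D$ has finitely many bricks. Let $\U$ be an algebraic aisle whose heart $\H$ has $b$ bricks. Let $\W$ be an aisle with $\U\supseteq\W\supseteq\U[N]$, where $N\ge1$. Then
\[
\V:=\U\cap\W[1-N]
\]
is an algebraic aisle, obtained from $\U$ by at most $b$ of the operations in Lemma \ref{lem:tilt}, and $\V\supseteq\W\supseteq\V[N-1]$.
\end{proposition}
\begin{proof}
Put $\W'=\W[1-N]$. Then $\W\subseteq\W'$ and $\U[1]\subseteq\W'$. This gives the last assertion, and also $\U[1]\subseteq\V$.

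We construct algebraic aisles $\U=\U_0\supsetneq\U_1\supsetneq\cdots$ which contain $\V$. Suppose that $\U_k\ne\V$, that is, $\U_k\not\subseteq\W'$. Since $\U_k$ is generated under extensions and positive shifts by the simple objects of its heart, one of them, say $S_k$, is not in $\W'$.

We claim that $\Hom(\V,S_k)=0$. Let $X\to S_k$ be a non-zero morphism with $X\in\V\subseteq\U_k$. It is surjective on the zeroth cohomology with respect to $\U_k$, so its cone lies in $\U_k[1]\subseteq\U[1]\subseteq\W'$. As $X\in\W'$, we obtain $S_k\in\W'$, a contradiction. This proves the claim. Thus $\U_{k+1}:=\mu_{S_k}\U_k$ contains $\V$, and it is algebraic by Lemma \ref{lem:tilt}.

We have $S_k\in\U$, and $\Hom(\U[1],S_k)=0$ by the claim. So $S_k$ is a brick in $\H$. The $S_k$ are pairwise non-isomorphic, because $S_k\in\U_k$ and $S_k\notin\U_{k+1}$. Hence $\U_k=\V$ for some $k\le b$.
\end{proof}

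\subsection{Proof of Theorem \ref{intro:2}}

\begin{theorem}\label{thm:main}
Let $\H$ be an algebraic heart of $\D$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\D$ is cone finite.
\item[(ii)] $\D$ is $\H$-discrete.
\item[(iii)] $\D$ is $\H'$-discrete for every bounded heart $\H'$.
\item[(iv)] $\D$ is strongly $\H'$-discrete for every bounded heart $\H'$.
\end{itemize}
If they hold, then every bounded heart of $\D$ is algebraic and has finitely many bricks.
\end{theorem}
\begin{proof}
(iv)$\Rightarrow$(iii)$\Rightarrow$(ii): This is clear.

(ii)$\Rightarrow$(i): This follows from Lemma \ref{lem:length}.

(i)$\Rightarrow$(iv): By Lemma \ref{lem:length}, every algebraic heart of $\D$ has finitely many objects of each length. By Theorem \ref{thm:bricks} it has finitely many bricks. So Proposition \ref{prop:step} applies.

Let $\U$ be the aisle of $\H$, and let $(\D'^{\le0},\D'^{\ge0})$ be a bounded $t$-structure with heart $\H'$. The finitely many simple objects of $\H$ lie in $\D'^{\ge a}\cap\D'^{\le a+N}$ for some $a\in\ZZ$ and $N\ge0$. After a shift we may assume that $a=0$. Then $\W=\D'^{\le0}$ satisfies $\U\supseteq\W\supseteq\U[N]$. Applying Proposition \ref{prop:step} $N$ times, we see that $\W$ is algebraic. Thus $\H'$ is algebraic and has finitely many bricks, and $\D$ is strongly $\H'$-discrete by Lemma \ref{lem:length}.
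\end{proof}

\subsection{Consequences}
For strong discreteness no assumption on the heart is needed.

\begin{corollary}\label{cor:strong}
Assume that $\D$ has a classical generator, or that $K_0(\D)$ is finitely generated. If $\D$ is strongly $\H$-discrete for one bounded heart $\H$, then it is strongly $\H'$-discrete for every bounded heart $\H'$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:strong}, $\H$ is a length category. By Theorem \ref{thm:main} it suffices to show that $\H$ has finitely many simple objects. If $K_0(\D)$ is finitely generated, this holds because they form a basis of $K_0(\D)$.

Let $G$ be a classical generator. Consider the objects whose cohomology has only composition factors occurring in the cohomology of $G$. They form a thick subcategory which contains $G$, and hence equals $\D$. So every simple object of $\H$ occurs in the cohomology of $G$.
\end{proof}

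By Theorem \ref{thm:example}, the finiteness hypothesis in Corollary \ref{cor:strong} cannot be omitted. Finally, the categories in Theorem \ref{thm:main} are $t$-discrete in the sense of \cite{AMY}.

\begin{corollary}
Let $\D$ be cone finite with an algebraic heart. For every bounded $t$-structure with aisle $\U$ and every $N\ge0$, there are finitely many aisles $\W$ with $\U\supseteq\W\supseteq\U[N]$.
\end{corollary}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. By Theorem \ref{thm:main} and Proposition \ref{prop:step}, each such $\W$ satisfies $\V\supseteq\W\supseteq\V[N-1]$, where $\V$ is obtained from $\U$ by a bounded number of simple tilts. There are finitely many such $\V$, and the induction hypothesis applies to each of them.
\end{proof}

\begin{thebibliography}{BGRS}

\bibitem[AMY]{AMY} T.~Adachi, Y.~Mizuno and D.~Yang, \emph{Discreteness of silting objects and $t$-structures in triangulated categories}, Proc. Lond. Math. Soc. \textbf{118} (2019).

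\bibitem[AN]{AN} S.~Al-Nofayan, \emph{Simple objects in the heart of a $t$-structure}, J. Pure Appl. Algebra \textbf{213} (2009).

\bibitem[Ba]{Ba} R.~Bautista, \emph{On algebras of strongly unbounded representation type}, Comment. Math. Helv. \textbf{60} (1985).

\bibitem[BGRS]{BGRS} R.~Bautista, P.~Gabriel, A.~V.~Roiter and L.~Salmer\'on, \emph{Representation-finite algebras and multiplicative bases}, Invent. Math. \textbf{81} (1985).

\bibitem[BBD]{BBD} A.~A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bo]{Bo} K.~Bongartz, \emph{Indecomposables are standard}, Comment. Math. Helv. \textbf{60} (1985).

\bibitem[BPP]{BPP} N.~Broomhead, D.~Pauksztello and D.~Ploog, \emph{Discrete triangulated categories}, Bull. Lond. Math. Soc. \textbf{50} (2018).

\bibitem[EJR]{EJR} F.~Eisele, G.~Janssens and T.~Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. \textbf{290} (2018).

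\bibitem[FX]{FX} R.~Fushimi and B.~Xing, \emph{A classification of derived-discrete graded algebras}, arXiv:2606.15274.

\bibitem[G]{G} P.~Gabriel, \emph{Indecomposable representations II}, Symposia Mathematica XI, Academic Press, 1973.

\bibitem[KY]{KY} S.~Koenig and D.~Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. \textbf{19} (2014).

\bibitem[RS]{RS} C.~M.~Ringel and M.~Schmidmeier, \emph{Invariant subspaces of nilpotent linear operators, I}, J. Reine Angew. Math. \textbf{614} (2008).

\bibitem[vR]{vR} A.-C.~van Roosmalen, \emph{Hereditary uniserial categories with Serre duality}, Algebr. Represent. Theory \textbf{15} (2012).

\bibitem[V]{V} D.~Vossieck, \emph{The algebras with discrete derived category}, J. Algebra \textbf{243} (2001).

\bibitem[W]{W} J.~Woolf, \emph{Stability conditions, torsion theories and tilting}, J. Lond. Math. Soc. \textbf{82} (2010).

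\end{thebibliography}
\end{document}
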